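\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\operatorname{K}}
\newcommand{\KK}{\operatorname{KK}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OA}{\mathcal{O}_A}
\newcommand{\whatOA}{\widehat{\mathcal{O}}_A}
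\newcommand{\OATI}{\mathcal{O}_{A^{t\infty}}}
\newcommand{\hA}{\widehat{A}_\infty}
\newcommand{\one}{\mathbf{1}}

\title{Reciprocal Cuntz--Krieger algebras and their gauge actions\\
without duality classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto and Sogabe presented the reciprocal dual $\whatOA$ of a simple
Cuntz--Krieger algebra $\OA$ by generators and relations, and found an isomorphism
$\pi_1(\Aut(\OA))\cong\pi_1(\Aut(\whatOA))$ matching the gauge actions.
We give short proofs of both theorems. The first reduces to elementary operations
on two integer matrices. The second follows from the same operations and the homotopy
sequence of a principal bundle, which yields a formula for the class of the gauge
action that is symmetric in the two algebras.
\end{abstract}

\tableofcontents

\section{Introduction and Preliminaries}

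\subsection{Introduction}

Kaminker and Putnam \cite{KP} discovered a $\K$-theoretic duality between the
Cuntz--Krieger algebras of a matrix and of its transpose. It is an instance of the
Spanier--Whitehead $\K$-duality $\A\mapsto D(\A)$ of Kaminker and Schochet \cite{KS}.
Sogabe \cite{So} defined a variant which takes the unit into account. Write $C_\A$ for
the mapping cone of the unital map $\bbC\to\A$. Kirchberg algebras $\A,\B$ with
finitely generated $\K$-groups are \emph{reciprocal} if $\A$ is $\KK$-equivalent to
$D(C_\B)$ and $\B$ to $D(C_\A)$. He showed that every such $\A$ has, up to isomorphism,
exactly one reciprocal algebra $\widehat{\A}$.

Throughout, $A$ is an $N\times N$ irreducible non-permutation matrix with entries in
$\{0,1\}$, and $a_1,\dots,a_N$ are the canonical generators of $\OA$, so that
$\sum_j a_ja_j^*=1$ and $a_i^*a_i=\sum_jA(i,j)a_ja_j^*$. We write $\one$ for a row of
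ones. The paper \cite{MS} of Matsumoto and Sogabe has two main results,
\cite[Theorems 1.3 and 1.4]{MS}, and we reprove both. The first is proved in
Section \ref{sec:dual}.

\begin{theorem}[{\cite[Theorem 1.3]{MS}}]\label{thm:1}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] $\whatOA$ is the universal unital $C^*$-algebra on partial
isometries $s$ and $r_i$, $i\in\N$, such that
\begin{enumerate}
\item[\textup{(1)}] $\sum_{j=1}^l r_jr_j^*<r_{N+1}^*r_{N+1}=r_{N+2}^*r_{N+2}=\cdots$
for all $l\in\N$,
\item[\textup{(2)}] $r_i^*r_i=\sum_{j=1}^NA(j,i)r_jr_j^*+r_{N+1}^*r_{N+1}-\sum_{j=1}^Nr_jr_j^*$
for $1\le i\le N$,
\item[\textup{(3)}] $ss^*=r_{N+1}^*r_{N+1}-\sum_{j=1}^Nr_jr_j^*$ and $s^*s=1$,
\item[\textup{(4)}] $s^*r_{N+1}=r_{N+1}^*r_{N+1}$.
\end{enumerate}
\item[\textup{(ii)}] $\whatOA$ is the unital simple purely infinite Exel--Laca algebra
of the matrix
\[
\hA=\begin{bmatrix}
A^t&\one^t&0&0&\cdots\\
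\one&1&1&1&\cdots\\
\one&1&0&0&\cdots\\
\one&1&0&0&\cdots\\
\vdots&\vdots&\vdots&\vdots&
\end{bmatrix}.
\]
\end{enumerate}
\end{theorem}

The gauge actions $\gamma^A$ on $\OA$ and $\hat\gamma^A$ on $\whatOA$ are given by
\[
\gamma^A_z(a_i)=za_i,\qquad \hat\gamma^A_z(r_i)=zr_i,\qquad \hat\gamma^A_z(s)=zs
\qquad(z\in\bbT).
\]
Lemma \ref{lem:corner} shows that this agrees with the definition of $\hat\gamma^A$ in
\cite{MS}. The second result is proved in Section \ref{sec:gauge}.

\begin{theorem}[{\cite[Theorem 1.4]{MS}}]\label{thm:2}
Some group isomorphism $\Phi:\pi_1(\Aut(\OA))\to\pi_1(\Aut(\whatOA))$ carries
$[\gamma^A]$ to $[\hat\gamma^A]$.
\end{theorem}

We will in fact identify both fundamental groups with
\begin{equation}\label{eq:group}
\bigl(\K_0(\OA)\otimes\K_0(\whatOA)\bigr)\oplus\bigl(\K_1(\OA)\otimes\K_1(\whatOA)\bigr)
\end{equation}
in such a way that both gauge actions correspond to
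\begin{equation}\label{eq:class}
\Bigl(\,\sum_{i=1}^N[a_ia_i^*]_0\otimes[r_ir_i^*]_0,\ 0\Bigr).
\end{equation}

In \cite{MS}, Theorem \ref{thm:1} is reached through the strong $\K$-theoretic duality
of Toeplitz extensions \cite{Ma} and a realization of reciprocal algebras as corners of
Cuntz--Pimsner algebras. The later paper \cite{MS2} recovers the theorem from a more
general universal property, also based on that realization. The paper \cite{MS3} goes
from Exel--Laca algebras back to Cuntz--Krieger algebras by computing strong extension
groups as projective limits. The only earlier proof of Theorem \ref{thm:2} known to us is
that of \cite[Section 7]{MS}. It lifts the Kaminker--Putnam duality class to two duality
classes for mapping cones, and computes their Kasparov products with the $\KK$-classes
of the gauge actions.

The proofs below need no duality class, Kasparov product or Cuntz--Pimsner
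construction. Both algebras are graph algebras with finitely many vertices, and we treat
them simultaneously. Each has a finite matrix $L$ whose transpose computes its
$\K$-theory. Appending the row $\one$ to $L$ gives a matrix which computes both the
$\K$-homology of the mapping cone and the fundamental group. Up to elementary
operations, these two matrices are exchanged when one passes from one algebra to the
other.

Several ingredients come from earlier work. The changes of generators in Lemmas
\ref{lem:pres} and \ref{lem:corner} are those of \cite[Section 5]{MS}, and graphs for
finitely generated subalgebras of such Exel--Laca algebras appear in \cite{MS3}. The idea
of computing homotopy groups of endomorphism spaces by parametrizing endomorphisms with
unitaries is due to Cuntz \cite{Cu84}, who treated stabilized Cuntz--Krieger algebras.
The abstract group $\pi_1(\Aut(\OA))$ was computed in \cite{MS1} from Dadarlat's
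$\KK$-theoretic formula \cite{Da}.

\subsection{Preliminaries}

Kirchberg algebras are assumed to be unital and to satisfy the UCT. Integer matrices act
on column vectors, and $[e_i]$ is the class of the $i$th standard basis vector in a
cokernel. We write $\K^i(\,\cdot\,)=\KK^i(\,\cdot\,,\bbC)$. One has
$\K_i(D(C_\A))\cong\K^i(C_\A)$, and UCT algebras with isomorphic $\K$-groups are
$\KK$-equivalent \cite{RS}. Thus the definition of reciprocality amounts to
\begin{equation}\label{eq:recip}
\K_i(\A)\cong\K^i(C_\B),\qquad \K_i(\B)\cong\K^i(C_\A),\qquad i=0,1.
\end{equation}
We use three further published results. Only the first is needed for
Theorem \ref{thm:1}.

\medskip\noindent
\textbf{(G) Graph algebras.}
Let $E$ be a countable strongly connected directed graph with vertices $1,\dots,n$,
$n\ge2$, which is not a single cycle. Suppose that the vertices emitting finitely many
edges are $1,\dots,m$. The algebra $C^*(E)$ is universal for projections
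$p_1,\dots,p_n$ with sum $1$ and partial isometries $x_e$ with orthogonal ranges such that
\[
x_e^*x_e=p_j,\quad x_ex_e^*\le p_i\quad(e\text{ an edge from }i\text{ to }j),\qquad
p_i=\sum_{e\text{ leaving }i}x_ex_e^*\quad(i\le m).
\]
It is a Kirchberg algebra in which all $p_j$ are nonzero \cite{DT2,RSz}. Let $M(i,j)$ be
the number of edges from $i$ to $j$, and let $L$ be the $m\times n$ matrix
$[\delta_{ij}-M(i,j)]$. By \cite[Theorem 3.1]{DT1} and \cite{To},
\begin{equation}\label{eq:K}
\K_0(C^*(E))\cong\Coker L^t\ \text{ with }\ [p_j]_0\mapsto[e_j],\qquad
\K_1(C^*(E))\cong\Ker L^t.
\end{equation}

\medskip\noindent
\textbf{(U) Unitary groups} (Cuntz \cite{Cu81}, Zhang \cite{Zh}).
In a unital purely infinite simple $C^*$-algebra $\B$, nonzero projections with the same
$\K_0$-class are Murray--von Neumann equivalent. For each nonzero projection $p\in\B$ and
each $k\ge0$, the natural map
\[
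\pi_k(U(p\B p))\longrightarrow\pi_k(U_\infty(\B))=\K_{k+1}(\B)
\]
is an isomorphism. Here $\K_2=\K_0$ by Bott periodicity, and the loop $z\mapsto zp$
corresponds to $[p]_0$.

\medskip\noindent
\textbf{(D) Endomorphisms} (Dadarlat \cite[Proposition 5.8]{Da}).
Let $\B$ be a Kirchberg algebra, and let $\End(\B)$ be its space of unital
$*$-endomorphisms with the point-norm topology. The inclusion induces an isomorphism
$\pi_1(\Aut(\B),\id)\cong\pi_1(\End(\B),\id)$.

\section{Generators and relations}

\subsection{The algebra $\B_A$}

Let $\B_A$ be the universal unital $C^*$-algebra on partial isometries $t_i$, $i\in\N$,
with mutually orthogonal ranges such that
\begin{equation}\label{eq:t}
t_{N+1}^*t_{N+1}=1,\qquad
t_i^*t_i=\sum_{j=1}^{N+1}\hA(i,j)t_jt_j^*\quad(i\ne N+1).
\end{equation}

\begin{lemma}\label{lem:pres}
The universal algebra for the relations \textup{(1)--(4)} and the Exel--Laca algebra of
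$\hA$ are both isomorphic to $\B_A$. The first isomorphism is given by
\begin{equation}\label{eq:subst}
t_i=r_i\quad(i\le N),\qquad t_{N+1}=s,\qquad t_k=s^*r_k\quad(k\ge N+2).
\end{equation}
\end{lemma}

\begin{proof}
We may read $<$ as $\le$ in (1). Strictness is automatic in a nonzero algebra, because
$r_k^*r_k\ge ss^*\ne0$ for all $k>N$.

Assume (1)--(4), define $t_i$ by \eqref{eq:subst}, and put $q=r_{N+1}^*r_{N+1}$. By (1)
and (3), $q=\sum_{j\le N+1}t_jt_j^*$, and the $r_k$ with $k>N$ have orthogonal ranges
under $ss^*$. So the $s^*r_k$, $k>N$, are partial isometries with initial projection $q$
and orthogonal ranges. By (4) they are $q,t_{N+2},t_{N+3},\dots$. Hence all the $t_i$ have
orthogonal ranges, and \eqref{eq:t} holds for $i\ge N+2$. For $i\le N+1$ it follows from
(2) and (3).

Conversely, in $\B_A$ put $q=\sum_{j\le N+1}t_jt_j^*$ and
\[
s=t_{N+1},\qquad r_i=t_i\ \ (i\le N),\qquad r_{N+1}=sq,\qquad r_k=st_k\ \ (k\ge N+2).
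\]
The $r_k$, $k>N$, have initial projection $q$ and orthogonal ranges under
$ss^*=q-\sum_{j\le N}r_jr_j^*$. Together with \eqref{eq:t} this gives (1)--(4). The two
substitutions are mutually inverse.

Let $\rho_i$ be the $i$th row of $\hA$, viewed as a function on $\N$. The Exel--Laca
relations \cite{EL} ask for partial isometries $t_i$ with orthogonal ranges and commuting
initial projections such that $t_i^*t_i\,t_jt_j^*=\rho_i(j)t_jt_j^*$ and
\[
\prod_{i\in J}t_i^*t_i\prod_{i\in J'}(1-t_i^*t_i)=\sum_jf(j)t_jt_j^*
\]
whenever $J,J'$ are finite and $f=\prod_{i\in J}\rho_i\prod_{i\in J'}(1-\rho_i)$ has
finite support. The choices $(J,J')=(\emptyset,\{N+1\})$ and $(\{i\},\emptyset)$,
$i\ne N+1$, give \eqref{eq:t}. Conversely, there is a unital homomorphism from the ring
of eventually constant integer sequences to $\B_A$ sending the indicator function of
$\{j\}$ to $t_jt_j^*$. By \eqref{eq:t} it sends $\rho_i$ to $t_i^*t_i$, so every
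Exel--Laca relation is the image of an identity in this commutative ring.
\end{proof}

\subsection{A common presentation of $\OA$ and $\B_A$}

From now on $\B$ denotes either of the following algebras.
\begin{itemize}
\item Case I: $\B=\OA$, with $m=n=N$, $M=A$ and $t_i=a_i$.
\item Case II: $\B=\B_A$, with $m=N+1$, $n=N+2$ and $M$ the upper left $m\times n$
block of $\hA$.
\end{itemize}
Put $p_i=t_it_i^*$ for $i\le m$, and in Case II put $p_n=1-\sum_{i\le m}p_i$. Rewriting
the defining relations, we see that $\B$ is universal for projections $p_1,\dots,p_n$
with sum $1$ and elements $t_i$ such that
\begin{align}
t_it_i^*&=p_i,& t_i^*t_i&=\sum_{j=1}^nM(i,j)p_j&&(i\le m),\label{eq:fin}\\
p_nt_k&=t_k,& t_k^*t_{k'}&=\delta_{kk'}(1-p_n)&&(k,k'>m;\text{ Case II only}).\label{eq:inf}
\end{align}
Let $L$ be the $m\times n$ matrix $[\delta_{ij}-M(i,j)]$.

\begin{lemma}\label{lem:graph}
$\B$ is a Kirchberg algebra in which all $p_j$ are nonzero. Moreover
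$\K_0(\B)\cong\Coker L^t$ with $[p_j]_0\mapsto[e_j]$, and $\K_1(\B)\cong\Ker L^t$.
\end{lemma}

\begin{proof}
Let $E$ have vertices $1,\dots,n$ and an edge $(i,j)$ from $i\le m$ to $j$ whenever
$M(i,j)=1$. In Case II add an edge $(k,j)$ from $n$ to $j$ for all $k>m$ and $j\le m$.
The mutually inverse substitutions $x_{(i,j)}=t_ip_j$ and $t_i=\sum_jx_{(i,j)}$
interchange \eqref{eq:fin}, \eqref{eq:inf} with the relations of $C^*(E)$. The graph is
strongly connected and is not a cycle. In Case I this is the hypothesis on $A$, and in
Case II the vertex $N+1$ has edges to and from every vertex. Now apply (G).
\end{proof}

\subsection{The gauge action}

This subsection serves only to compare our definition of $\hat\gamma^A$ with that of
\cite[Section 6]{MS}. Let $\OATI$ be the universal unital $C^*$-algebra on partial
isometries $S_i$, $i\in\N$, with orthogonal ranges such that
\[
S_i^*S_i=\sum_{j=1}^NA(j,i)S_jS_j^*+P\quad(i\le N),\qquad S_i^*S_i=1\quad(i>N),
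\]
where $P=1-\sum_{j\le N}S_jS_j^*$. In \cite{MS}, $\hat\gamma^A$ is the restriction of the
action $S_i\mapsto zS_i$ to $P\OATI P$.

\begin{lemma}\label{lem:corner}
Put $v=S_{N+1}$. Then $r_i\mapsto vS_iv^*$, $s\mapsto vP$ defines a $\bbT$-equivariant
isomorphism $\B_A\to P\OATI P$.
\end{lemma}

\begin{proof}
The $r_i$ satisfy the relations of $\OATI$ in $q\B_Aq$, where $q=r_{N+1}^*r_{N+1}$, so
$\OATI\ne0$. Since $v^*v=1$ and $vv^*\le P$, the elements $vS_iv^*$ and $vP$ lie in the
nonzero algebra $P\OATI P$ and satisfy (1)--(4) there. They have degree one, so the
resulting homomorphism is equivariant. It is injective because $\B_A$ is simple. Its
image contains $v\OATI v^*$ and $vP$, hence also $PxP=(vP)^*(vxv^*)(vP)$ for every
$x\in\OATI$.
\end{proof}

\section{The reciprocal dual of $\OA$}\label{sec:dual}

For a matrix $L$, let $L_+$ be the matrix obtained by appending the row $\one$ at the
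bottom.

\begin{lemma}\label{lem:cone}
$\K^0(C_\B)\cong\Coker L_+$ and $\K^1(C_\B)\cong\Ker L_+$.
\end{lemma}

\begin{proof}
The mapping cone gives an exact sequence
\[
0\to\K_1(\B)\to\K_0(C_\B)\to\Z\xrightarrow{[1]_0}\K_0(\B)\to\K_1(C_\B)\to0.
\]
Since $[1]_0=\sum_j[p_j]_0$, Lemma \ref{lem:graph} gives
$\K_1(C_\B)\cong\Coker(L_+)^t$. The sequence also shows that $\K_0(C_\B)$ is free and
that its rank minus that of $\K_1(C_\B)$ is $m+1-n$. Hence
$\K_0(C_\B)\cong\Ker(L_+)^t$. By the UCT,
\begin{align*}
\K^0(C_\B)&\cong\Hom(\Ker(L_+)^t,\Z)\oplus\Ext^1_\Z(\Coker(L_+)^t,\Z),\\
\K^1(C_\B)&\cong\Hom(\Coker(L_+)^t,\Z).
\end{align*}
The Smith normal form of $L_+$ identifies these groups with $\Coker L_+$ and $\Ker L_+$.
\end{proof}

Write $X$ and $Y$ for the matrix $L$ in Cases I and II respectively, so that
\[
X=I-A,\qquad Y=\begin{bmatrix}I-A^t&-\one^t&0\\-\one&0&-1\end{bmatrix}.
\]

\begin{lemma}\label{lem:matrix}
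There are isomorphisms
\begin{align*}
\Coker X_+&\cong\K_0(\B_A),& \Ker X_+&\cong\K_1(\B_A),\\
\Coker Y_+&\cong\K_0(\OA),& \Ker Y_+&\cong\K_1(\OA).
\end{align*}
For $i\le N$, those on the left send $[e_i]$ to $[r_ir_i^*]_0$ and to $[a_ia_i^*]_0$
respectively.
\end{lemma}

\begin{proof}
In $Y^t$, subtract the last row from each of the first $N$ rows, and change the signs of
the last two rows:
\[
Y^t=\begin{bmatrix}I-A&-\one^t\\-\one&0\\0&-1\end{bmatrix}
\longrightarrow
\begin{bmatrix}I-A&0\\\one&0\\0&1\end{bmatrix}=X_+\oplus[1].
\]
In $Y_+$, add row $N+1$ to the last row, add the new last row to each of the first $N$
rows, and subtract the last column from each of the first $N$ columns:
\[
Y_+=\begin{bmatrix}I-A^t&-\one^t&0\\-\one&0&-1\\\one&1&1\end{bmatrix}
\longrightarrow
\begin{bmatrix}I-A^t&0&0\\0&0&-1\\0&1&0\end{bmatrix}
=X^t\oplus\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\]
All the row operations used fix the vectors $e_1,\dots,e_N$, and the invertible summands
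contribute nothing to kernels or cokernels. Now apply Lemma \ref{lem:graph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:graph}, $\OA$ and $\B_A$ are Kirchberg algebras with finitely generated
$\K$-groups. By Lemmas \ref{lem:cone} and \ref{lem:matrix} they satisfy \eqref{eq:recip}.
Thus $\B_A\cong\whatOA$, and Lemma \ref{lem:pres} gives (i) and (ii).
\end{proof}

\section{Gauge actions in the fundamental groups}\label{sec:gauge}

\subsection{The relations at the infinite emitter}

In Case II, let $W$ be the space of sequences $(w_k)_{k>m}$ in $\B$ which satisfy
\eqref{eq:inf} in place of $(t_k)_{k>m}$, with the product topology. In Case I, let $W$
be a point.

\begin{lemma}\label{lem:W}
$W$ is weakly contractible.
\end{lemma}

\begin{proof}
Assume Case II. For $l>m$, let $W_l$ be the space of tuples $w=(w_{m+1},\dots,w_l)$
satisfying \eqref{eq:inf} for which the projection $f(w)=p_n-\sum_kw_kw_k^*$ is nonzero.
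Then $W=\varprojlim W_l$, and $U(p_n\B p_n)$ acts on each $W_l$ by left multiplication.

Let $t=(t_{m+1},\dots,t_l)$ and $w\in W_l$. The projections $f(t)$ and $f(w)$ have the
same $\K_0$-class, so by (U) there is a partial isometry $v$ from $f(t)$ to $f(w)$. The
unitary $u=v+\sum_kw_kt_k^*$ of $p_n\B p_n$ satisfies $ut=w$. For $w$ near $t$ we may
take for $v$ the polar part of $f(w)f(t)$, which is continuous in $w$. Thus the orbit map
\[
U(p_n\B p_n)\longrightarrow W_l,\qquad u\mapsto ut,
\]
is onto and has local sections. It is therefore a principal bundle, whose fibre is the
stabilizer $U(f(t)\B f(t))$ of $t$. By (U) the inclusion of the fibre is a weak
equivalence, so $W_l$ is weakly contractible.

The map $W_{l+1}\to W_l$ is equivariant, so the same local sections trivialize it. Being
a fibre bundle and a weak equivalence, it has the lifting property for the inclusion of a
sphere in a ball. A map from a sphere to $W$ can therefore be extended over the ball one
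coordinate at a time.
\end{proof}

\subsection{The class of the gauge action}

Let $\gamma$ denote $\gamma^A$ in Case I and $\hat\gamma^A$ in Case II. In both cases
$\gamma_z(t_i)=zt_i$ for $i\le m$.

\begin{proposition}\label{prop:pi1}
There is an isomorphism
\[
\pi_1(\Aut(\B))\cong
\bigl(\Coker L_+\otimes\K_0(\B)\bigr)\oplus\bigl(\Ker L_+\otimes\K_1(\B)\bigr)
\]
which sends $[\gamma]$ to $\bigl(\sum_{i=1}^N[e_i]\otimes[p_i]_0,\,0\bigr)$.
\end{proposition}

\begin{proof}
Put
\[
G=U(\B),\qquad H=\prod_{j=1}^nU(p_j\B p_j)\subset G,\qquad
F=\{\phi\in\End(\B)\mid\phi(p_j)=p_j\text{ for all }j\}.
\]
By universality, an element of $F$ is the same as a solution of \eqref{eq:fin},
\eqref{eq:inf} in $\B$ with the given $p_j$, and point-norm convergence is convergence on
each generator. The solutions of \eqref{eq:fin} are the elements $u_it_i$ with
$u_i\in U(p_i\B p_i)$. Hence the coordinates $u_i=\phi(t_i)t_i^*$ and $w_k=\phi(t_k)$
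give a homeomorphism
\[
F\cong\prod_{i=1}^mU(p_i\B p_i)\times W.
\]
By (U) and Lemma \ref{lem:W},
\begin{equation}\label{eq:pik}
\pi_k(H)=\K_{k+1}(\B)^n,\qquad\pi_k(F\times G)=\K_{k+1}(\B)^{m+1}.
\end{equation}

\emph{The bundle.} Consider
\[
\Pi:F\times G\to\End(\B),\qquad\Pi(\phi,g)=\Ad(g^*)\circ\phi.
\]
A point of the fibre over $\psi$ is the same as a unitary $g$ with $g\psi(p_j)=p_jg$ for
all $j$. The nonempty fibres are thus the orbits of the free $H$-action
$h\cdot(\phi,g)=(\Ad(h)\circ\phi,hg)$. Suppose that $g_0$ is such a unitary for $\psi_0$,
and that $\sum_j\|\psi(p_j)-\psi_0(p_j)\|<1$. Then $x=\sum_jp_jg_0\psi(p_j)$ satisfies
$\|x-g_0\|<1$ and $x\psi(p_j)=p_jx$. So $x|x|^{-1}$ is such a unitary for $\psi$, and it
depends continuously on $\psi$. It follows that the image of $\Pi$ is open and closed,
and that $\Pi$ is a principal $H$-bundle over it.

\emph{Its homotopy sequence.} The fibre over $\id$ is embedded by $h\mapsto(\Ad(h),h)$.
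For $h=\sum_jh_j\in H$, the coordinate $u_i$ of $\Ad(h)$ is
\[
ht_ih^*t_i^*=h_i\cdot t_i\Bigl(\sum_jM(i,j)h_j^*\Bigr)t_i^*.
\]
For an element or a loop $h$ in $H$, this has $\K$-theory class
$[h_i]-\sum_jM(i,j)[h_j]$, while the $G$-coordinate $h$ has class $\sum_j[h_j]$. So under
\eqref{eq:pik} the inclusion of the fibre induces the matrix $L_+$. Using (D), the
homotopy sequence of the principal bundle becomes an exact sequence of abelian groups
\[
\K_0(\B)^n\xrightarrow{L_+}\K_0(\B)^{m+1}\xrightarrow{\Pi_*}\pi_1(\Aut(\B))
\longrightarrow\K_1(\B)^n\xrightarrow{L_+}\K_1(\B)^{m+1}.
\]
The first map has cokernel $\Coker L_+\otimes\K_0(\B)$. Since $\K_1(\B)$ is free, the
last map has kernel $\Ker L_+\otimes\K_1(\B)$. This kernel is free, so the resulting
short exact sequence splits and gives the stated decomposition.

\emph{The gauge class.} We have $\gamma_z=\Pi(\gamma_z,1)$, and $\gamma_z\in F$ has
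coordinates $u_i=zp_i$. Hence $[\gamma]$ is the element
$\sum_{i=1}^m[e_i]\otimes[p_i]_0$ of the first summand. This finishes Case I.

In Case II it remains to see that the term $i=N+1$ vanishes. The last column of $Y_+$
gives $[e_{N+1}]=[e_{N+2}]$, and $[p_{N+1}]_0=[1]_0$ because $t_{N+1}$ is an isometry.
The term therefore equals $[e_{N+2}]\otimes[1]_0$. This is the class of the loop
$z\mapsto\Pi(\id,z1)$, which is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Recall that $\whatOA=\B_A$, and insert Lemma \ref{lem:matrix} into Proposition
\ref{prop:pi1}. Case II identifies $\pi_1(\Aut(\whatOA))$ with \eqref{eq:group} and
$[\hat\gamma^A]$ with \eqref{eq:class}. After flipping the tensor factors, Case I does
the same for $\pi_1(\Aut(\OA))$ and $[\gamma^A]$. Composing the two identifications gives
$\Phi$.
\end{proof}

\begin{remark}
For arbitrary integers $d_i$, the last step in the proof of Proposition \ref{prop:pi1}
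shows that the circle action $t_i\mapsto z^{d_i}t_i$ on $\B$ has class
$\sum_{i=1}^Nd_i[e_i]\otimes[p_i]_0$. So the same $\Phi$ matches any two such actions on
$\OA$ and $\whatOA$ with the same $d_1,\dots,d_N$. In particular, $\hat\gamma^A$ has the
same class as the Exel--Laca gauge action, which multiplies every $t_i$ by $z$. Our
$\Phi$ depends on a choice of splittings, and we do not claim that it equals the map
constructed in \cite{MS}.
\end{remark}

\section{Examples}

We evaluate \eqref{eq:class} for the algebras considered in \cite[Section 8]{MS}.

\medskip\noindent
\textbf{1.} Let all entries of $A$ be $1$, so that $\OA=\mathcal{O}_N$. Then $\Ker X_+=0$,
and $\Coker X_+\cong\Z$ is generated by $[e_1]=\dots=[e_N]$. Both fundamental groups are
isomorphic to $\K_0(\mathcal{O}_N)=\Z/(N-1)\Z$, and the gauge actions correspond to the
generator $\sum_i[a_ia_i^*]_0=[1]_0$.

\medskip\noindent
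\textbf{2.} Let $A$ be the $5\times5$ matrix with odd rows $(1,1,1,1,1)$ and even rows
$(0,1,1,1,0)$. Again $\Ker X_+=0$. The groups $\Coker X^t$ and $\Coker X_+$ are both
isomorphic to $\Z$, with $[e_1],\dots,[e_5]$ equal to $1,-1,1,-1,1$ in the first and to
$1,-1,-1,-1,1$ in the second. Both fundamental groups are therefore infinite cyclic, and
each gauge action represents three times a generator.

\begin{thebibliography}{99}

\bibitem{Cu81} J. Cuntz, \emph{K-theory for certain $C^*$-algebras},
Ann. of Math. \textbf{113} (1981), 181--197.

\bibitem{Cu84} J. Cuntz, \emph{On the homotopy groups of the space of endomorphisms of a
$C^*$-algebra (with applications to topological Markov chains)}, in: Operator Algebras
and Group Representations, Vol. I, Pitman, 1984, 124--137.

\bibitem{Da} M. Dadarlat, \emph{The homotopy groups of the automorphism group of
Kirchberg algebras}, J. Noncommut. Geom. \textbf{1} (2007), 113--139.

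\bibitem{DT1} D. Drinen and M. Tomforde, \emph{Computing K-theory and Ext for graph
$C^*$-algebras}, Illinois J. Math. \textbf{46} (2002), 81--91.

\bibitem{DT2} D. Drinen and M. Tomforde, \emph{The $C^*$-algebras of arbitrary graphs},
Rocky Mountain J. Math. \textbf{35} (2005), 105--135.

\bibitem{EL} R. Exel and M. Laca, \emph{Cuntz--Krieger algebras for infinite matrices},
J. Reine Angew. Math. \textbf{512} (1999), 119--172.

\bibitem{KP} J. Kaminker and I. Putnam, \emph{K-theoretic duality for shifts of finite
type}, Comm. Math. Phys. \textbf{187} (1997), 509--522.

\bibitem{KS} J. Kaminker and C. Schochet, \emph{Spanier--Whitehead K-duality for
$C^*$-algebras}, J. Topol. Anal. \textbf{11} (2019), 21--52.

\bibitem{Ma} K. Matsumoto, \emph{K-theoretic duality for extensions of Cuntz--Krieger
algebras}, arXiv:2208.12476.

\bibitem{MS1} K. Matsumoto and T. Sogabe, \emph{On the homotopy groups of the
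automorphism groups of Cuntz--Krieger algebras}, J. Noncommut. Geom. \textbf{20} (2026),
587--606.

\bibitem{MS} K. Matsumoto and T. Sogabe, \emph{Reciprocal Cuntz--Krieger algebras},
arXiv:2502.18126.

\bibitem{MS2} K. Matsumoto and T. Sogabe, \emph{On universal property of reciprocal
Kirchberg algebras and uniquely ergodic automorphisms}, arXiv:2511.06760.

\bibitem{MS3} K. Matsumoto and T. Sogabe, \emph{A class of Exel--Laca algebras reciprocal
to Cuntz--Krieger algebras}, arXiv:2604.27446.

\bibitem{RSz} I. Raeburn and W. Szyma\'nski, \emph{Cuntz--Krieger algebras of infinite
graphs and matrices}, Trans. Amer. Math. Soc. \textbf{356} (2004), 39--59.

\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal
coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55}
(1987), 431--474.

\bibitem{So} T. Sogabe, \emph{The reciprocal Kirchberg algebras}, arXiv:2204.11199.

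\bibitem{To} M. Tomforde, \emph{The ordered $K_0$-group of a graph $C^*$-algebra},
C. R. Math. Acad. Sci. Soc. R. Can. \textbf{25} (2003), 19--25.

\bibitem{Zh} S. Zhang, \emph{On the homotopy type of the unitary group and the Grassmann
space of purely infinite simple $C^*$-algebras}, K-Theory \textbf{24} (2001), 203--225.

\end{thebibliography}

\end{document}
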